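\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Spheroidal vortices and elliptical modons}
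\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every spheroid of small eccentricity is the core of a steady vortex of the Euler equations, with continuous velocity and irrotational motion outside, and that every ellipse of small eccentricity is the core of a steady vortex pair. These flows are deformations of Hill's spherical vortex and of the Lamb--Chaplygin dipole. The result holds for any symmetric domain close to the ball or the disk in an analytic norm, and a small swirl may be prescribed as well. The unknown is the vorticity function. It is recovered from the Dirichlet and Neumann data by a Newton iteration, after a continuation of the stream function along complex characteristics.
\end{abstract}

\noindent{\bf MSC:} 35Q31, 76B47, 35R30, 35N25

\section{Introduction and main results}
We look for steady vortices of an ideal fluid whose core has a shape given in advance. Let $\Omega$ be a bounded domain of the $(x,y)$-plane, symmetric about both axes, and let $p\in\{0,1\}$. In the half-plane $y>0$ we consider the equation
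\begin{equation}\label{vortex}
\Delta\psi-\frac{p}{y}\,\partial_y\psi=
\begin{cases}
-y^{2p}F(\psi)-K(\psi)K'(\psi)&\text{in }\Omega,\\
0&\text{outside }\overline\Omega,
\end{cases}
\end{equation}
with the conditions
\begin{equation}\label{cond}
\psi=y^{1+p}v,\qquad v\in C^1(\R^2)\text{ even in }y,\qquad v=0\text{ on }\partial\Omega,\qquad v(\infty)=-\frac{W}{1+p}.
\end{equation}
For $p=1$, $\psi$ is the Stokes stream function of an Euler flow in $\R^3$, symmetric about the $x$-axis. Its meridian velocity is $y^{-1}(\partial_y\psi,-\partial_x\psi)$, and its swirl is $K(\psi)/y$ in $\Omega$ and zero outside. For $p=0$ we always take $K=0$, and $\psi$ is the stream function of a plane vortex pair, also called a modon. In both cases the vortex travels with speed $W$ through a fluid at rest at infinity, and it is described in the moving frame. The condition $v\in C^1$ says that $\partial\Omega$ carries no vortex sheet. The function $F$ is called the vorticity function.

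When $\Omega$ is a disk, there are classical explicit solutions. Hill's spherical vortex \cite{Hill} corresponds to $p=1$, $K=0$ and a constant $F$. The Hicks--Moffatt vortices \cite{Mof} have in addition a linear $K$. The Lamb--Chaplygin dipole, see \cite{MvH}, corresponds to $p=0$ and a linear $F$. It is natural to ask whether the disk can be replaced with an ellipse $\Omega=\{P>0\}$, where $P$ is a quadratic polynomial. For $p=1$, the function $y^2P$ solves the interior equation with a constant $F$, see \cite{Hill,OB}. However, its speed on $\partial\Omega$ is $y|\nabla P|$, whereas that of the exterior flow is proportional to $y/|\nabla P|$, so the two match only for the sphere. One is thus led to regard $F$ as an unknown. In the plane, this problem was treated numerically by Boyd and Ma \cite{BM} and by Khvoles, Berson and Kizner \cite{KBK}, who found elliptical modons with a nonlinear $F$. A perturbative calculation for nearly circular ellipses is in \cite{PMG}. To our knowledge, existence has not been proved for any ellipse other than the circle, for either value of $p$.

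The existence theory of steady vortices proceeds in the opposite direction: the vorticity function is given and the core is a free boundary. We refer to Fraenkel and Berger \cite{FB}, Norbury \cite{Nor}, Ni \cite{Ni} and, among recent works, to \cite{ACJSW} for touching vortex pairs and to \cite{RS} for smooth and swirling rings close to Hill's vortex. The topology of the region carried along by a vortex is studied in \cite{CJS}. These results do not allow one to choose the boundary. Recall also that Hill's vortex and the Lamb--Chaplygin dipole are unique for their own vorticity functions \cite{AF,Bur}.

Once $\Omega$ is given, the exterior flow is known up to the factor $W$. What remains is to find a nonlinearity $F$ for which the interior equation has a solution with prescribed Dirichlet and Neumann data. Equation (\ref{vortex}) is also the Grad--Shafranov equation, and this is the inverse problem of recovering the current profile of a plasma from magnetic measurements. It is ill-posed, and it has been studied mainly from the point of view of uniqueness and of numerical reconstruction, see \cite{BV,BBF}. Here we need an existence theorem for it.

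In the sequel, $x+iy=re^{i\theta}$ and $\D_R=\{t\in\C,\ |t|<R\}$. We say that $\Omega$ is of class $(b,\nu_0)$ if
$$\Omega=\{r<e^{a(\theta)}\},$$
where $a$ is even, $\pi$-periodic, real on $\R$, and holomorphic with $|a|\le\nu_0$ in the strip $|\Im\theta|<b$. Our main results are the following.

\begin{theorem}\label{thm-3d}
Let $p=1$. There exist $b,\nu_0>0$ with the following property. Let $\Omega$ be of class $(b,\nu_0)$, and let $K$ be holomorphic in $\D_b$, real on the real axis, with $K(0)=0$ and $|K|\le\nu_0$. Then there exist $W>0$, a function $F$ and a solution $\psi$ of (\ref{vortex})--(\ref{cond}) such that $v>0$ in $\Omega$, $v<0$ outside $\overline\Omega$, and $F$ is real-analytic and positive on $[0,\max\psi]$.
\end{theorem}

\begin{theorem}\label{thm-2d}
Let $p=0$. There exist $b,\nu_0>0$ such that, for every $\Omega$ of class $(b,\nu_0)$, there exist $W>0$, a function $F$ and a solution $\psi$ of (\ref{vortex})--(\ref{cond}) such that $v>0$ in $\Omega$, $v<0$ outside $\overline\Omega$, and $F$ is odd, real-analytic and increasing on $\psi(\overline\Omega)$.
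\end{theorem}

\begin{remark}
For a fixed $\Omega$, the vortices constructed in Theorem \ref{thm-3d} remain distinct for distinct $K$ after they are scaled to unit speed, because of the normalization in (\ref{main}) below. We thus get an infinite-dimensional family of vortices with the same core and the same exterior flow. For the ball, it extends the Hicks--Moffatt vortices of small swirl.
\end{remark}

The third result concerns the ellipses
$$\Omega_\varepsilon=\{(1-\varepsilon)x^2+(1+\varepsilon)y^2<1\},$$
which are elongated in the direction of motion when $\varepsilon>0$.

\begin{theorem}\label{thm-ell}
For $|\varepsilon|$ small, the conclusions of Theorems \ref{thm-3d} and \ref{thm-2d} hold for $\Omega_\varepsilon$. When $p=1$ and $K=0$, the solution can be chosen so that
\begin{equation}\label{expansion}
\frac{F(t)}{F(0)}=1-\frac{99}{20}\,\varepsilon\,\frac{t}{\max\psi}+\OO(\varepsilon^2)\qquad\text{in }C^1([0,\max\psi]).
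\end{equation}
In particular, $F$ is increasing for oblate spheroids and decreasing for prolate ones.
\end{theorem}

\begin{remark}
These results are local. They do not cover large eccentricities, and we say nothing about stability.
\end{remark}

Let us describe the method. We continue the Neumann data to complex values of the boundary parameter $\zeta$. Adding a monomial of degree $n$ to the nonlinearity changes these data, to first order, by approximately a multiple of $n^{-1/2}\Psi(\zeta)^n$. Here $\Psi(\zeta)$ is, up to normalization, the critical value of the stream function (or of its square) on the complex characteristic through $\zeta$. The linearized problem can therefore be solved by a Fourier expansion on a curve $|\Psi|=R$. This curve depends on the unknown, and we follow its motion during a Newton iteration.

Several of our tools are classical. The passage to a higher dimension is due to Weinstein \cite{Wein} and, for vortex rings, to Ni \cite{Ni}. Continuation along complex characteristics goes back to Lewy, see \cite{Lewy}. The inversion is a perturbation argument for bases of Pincherle type, cf.\ \cite{Boas}, and the Newton scheme with loss of domain is that of Kolmogorov and Moser \cite{Mos}.

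In Section \ref{disk} we transfer the interior problem to the unit disk and state the existence result for the inverse problem, Proposition \ref{inverse}. The continuation is carried out in Section \ref{char}, and Proposition \ref{inverse} is proved in Section \ref{newton}. The three theorems are derived in Section \ref{match}.

\section{An inverse problem in the unit disk}\label{disk}
We treat both values of $p$ at once, and set
$$m=2-p,\qquad\lambda=1+\frac p2,\qquad L=\Delta+\frac{2\lambda}{y}\,\partial_y .$$
On functions even in $y$, $L$ is the Laplacian of $\R^{4+p}$ acting on functions invariant under the rotations about the $x$-axis. We seek $F$ in the form $F(t)=t^{m-1}f(t^m)$ and write $K(t)K'(t)=t\,k(t)$. Since $\psi^m=y^2v^m$, equation (\ref{vortex}) becomes
\begin{equation}\label{eq-v}
Lv+v\,k(y^2v^m)+v^{m-1}f(y^2v^m)=0\quad\text{in }\Omega,\qquad Lv=0\quad\text{outside }\overline\Omega.
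\end{equation}
For the unit disk and $k=0$, the classical solutions are $f=c_0$, $v=u_0(s)$, $s=r^2$, with
$$u_0=\frac{27}{4}(1-s),\quad c_0=\frac{135}2\quad(p=1),\qquad
u_0={\rm const}\cdot\frac{J_1(j\sqrt s)}{\sqrt s},\quad c_0=j^2\quad(p=0).$$
Here $j=3.83\ldots$ is the first positive zero of the Bessel function $J_1$, and the constant is positive. In both cases $u_0$ is entire, $u_0'<0$ on $(0,1]$, and
$$q(s):=s^2u_0(s)^m$$
has a unique critical point $s_*$ in $(0,1)$. It is a nondegenerate maximum, and $1/3<s_*\le2/3$. For $p=0$ these facts follow from $(tJ_1)'=tJ_0$ and $(J_1/t)'=-J_2/t$. The factor in $u_0$ is chosen so that $q(s_*)=1$.

Let $x+iy=\phi(\alpha)$ be a conformal map of the unit disk onto $\Omega$, odd and real on the real axis. We regard $\alpha$ and $\beta=\bar\alpha$ as independent variables and put
$$s=\alpha\beta,\qquad D=\frac{\phi(\alpha)-\phi(\beta)}{\alpha-\beta},\qquad J=\phi'(\alpha)\phi'(\beta),\qquad u=D^\lambda\,(v\circ\phi).$$
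We keep the letter $L$ for the same operator in the $\alpha$-plane. We have $y=D\,\Im\alpha$ and
\begin{equation}\label{normal}
y^\lambda Lv=\big(\Delta-\lambda(\lambda-1)y^{-2}\big)(y^\lambda v),
\end{equation}
from which it follows that
\begin{equation}\label{conf}
JD^\lambda\,(Lv)\circ\phi=Lu+Qu,\qquad Q=4\lambda(\lambda-1)\,\partial_\alpha\partial_\beta\log D.
\end{equation}
We introduce a small scaling parameter $\kappa>0$ and write
$$f(t)=c+g(-4\kappa t),\quad k(t)=\gamma(-4\kappa t),\quad A=JD^{\lambda(2-m)},\quad T=\kappa(\alpha-\beta)^2D^{2-\lambda m}.$$
The interior Dirichlet problem, with a normalization at the origin, then reads
\begin{equation}\label{main}
\begin{gathered}
Lu+Qu+Ju\,\gamma(\Theta)+Au^{m-1}\big(c+g(\Theta)\big)=0,\qquad\Theta:=Tu^m,\\
u|_{s=1}=0,\qquad u(0)=u_0(0).
\end{gathered}
\end{equation}
For a given $g$, the unknowns are $u$ and the number $c$.

All our functions are invariant under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$ and $(\alpha,\beta)\mapsto(\beta,\alpha)$. By the first invariance they can be written in the variables
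$$\zeta=\kappa/\alpha^2,\qquad s=\alpha\beta.$$
For $u$ vanishing on $s=1$ we set $Nu(\zeta)=\partial_su(\zeta,1)$. On $|\zeta|=\kappa$, this is half the normal derivative of $u$ on the unit circle. By the second invariance, $Nu(\zeta)=Nu(\kappa^2/\zeta)$ near $|\zeta|=\kappa$. A function of $\zeta$ with this property will be called symmetric.

The inverse problem is to find $g$ such that $Nu$ is proportional to a given symmetric function $M$. We assume that the data are holomorphic, that $\phi$ is odd, and that
\begin{equation}\label{data}
|\phi'-1|\le\nu\ \text{ for }|\alpha|^2<\frac{64}\kappa,\qquad|\gamma|\le\nu\ \text{ in }\D_{1/\kappa},\qquad|M-1|\le\nu\ \text{ for }\frac\kappa2<|\zeta|<2.
\end{equation}
The data are called real if $\phi,\gamma$ have real Taylor coefficients and $M$ is real on $|\zeta|=\kappa$. Complex data will also be used. Until the end of Section \ref{newton}, $\kappa$ and $\nu$ are small, and the constants $C$ and those in $\OO(\cdot)$ depend only on $p$.

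Let $Z_l(\alpha,\beta)$ be the zonal harmonic polynomial of degree $2l$ in $\R^{4+p}$, with $Z_l(1,1)=1$. For $\rho\ge2\kappa$, we denote by $\BB_\rho$ the space of series
$$w=\sum_{l,i\ge0}w_{li}\,s^iZ_l,\qquad\|w\|_\rho=\sum|w_{li}|\,2^i(\rho/\kappa)^l<\infty.$$
We also set $c_1=(m-1)c_0$ and
$$\PP(w,\dot c)=Lw+c_1w+\dot c\,u_0^{m-1}.$$

\begin{lemma}\label{algebra}
{\rm(i)} $\BB_\rho$ is a Banach algebra. Its elements are holomorphic, and bounded by their norm, in $\{|\alpha|^2,|\beta|^2<\rho/\kappa,\ |s|<2\}$, hence in $\{|\zeta|>\kappa^2/\rho,\ |s^2\zeta|<\rho,\ |s|<2\}$.

{\rm(ii)} If $w$ has the two invariances and is holomorphic and bounded for $|\alpha|^2,|\beta|^2<2\rho/\kappa$, then $\|w\|_\rho\le C\sup|w|$.

{\rm(iii)} For $\Phi\in\BB_\rho$, the problem
\begin{equation}\label{model}
\PP(w,\dot c)=\Phi,\qquad w|_{s=1}=0,\qquad w(0)=0,
\end{equation}
has a unique solution in $\BB_\rho\times\C$, and $\|w\|_\rho+|\dot c|\le C\|\Phi\|_\rho$.
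\end{lemma}
\begin{proof}
The polynomial $Z_l$ is proportional to the coefficient of $t^{2l}$ in $(1-t\alpha)^{-\lambda}(1-t\beta)^{-\lambda}$, so its coefficients are nonnegative with sum $1$. By the linearization formula for Gegenbauer polynomials \cite[Theorem 6.8.2]{AAR}, $Z_lZ_{l'}$ is a convex combination of the $s^iZ_{l+l'-i}$. This gives (i).

In (ii), the homogeneous part of $w$ of degree $2n$ is a combination of the $s^{n-l}Z_l$, $l\le n$, and is bounded by $(\kappa/2\rho)^n\sup|w|$ on the unit sphere. The $Z_l$ are orthogonal there, and the mean of $Z_l^2$ is the inverse of the dimension of the space of spherical harmonics of degree $2l$. Hence this part has norm at most $C(n+1)^32^{-n}\sup|w|$, and we sum over $n$.

For (iii), the inverse $G$ of $-L$ with Dirichlet condition is given by
$$G(s^iZ_l)=\frac{(1-s^{i+1})Z_l}{4(i+1)(i+1+2l+\lambda)},$$
and (\ref{model}) means that $w-c_1Gw-\dot c\,Gu_0^{m-1}=-G\Phi$, $w(0)=0$. This splits according to $l$. On the $l$-th subspace, $G$ is compact, with a norm $\OO(1/(l+1))$ that does not depend on $\rho$ or $\kappa$. So it is enough to check injectivity for each $l$. The number $c_1$ is either $0$ or the first Dirichlet eigenvalue of the ball, whose eigenfunction $u_0$ is radial. This settles $l\ge1$. If $l=0$ and $m=1$, then $w=\dot c\,G1$, and $w(0)=0$ gives $\dot c=0$. If $l=0$ and $m=2$, integration against $u_0$ gives $\dot c=0$. Then $w$ is a multiple of $u_0$, and $w=0$.
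\end{proof}

By (ii), the functions $Q$, $A-1$, $J-1$ are $\OO(\nu)$ in $\BB_{16}$, and $\|T\|_\rho\le C\rho$ for $\rho\le16$. The differential equation in (\ref{main}) is equivalent to $\PP(u-u_0,c-c_0)=\Phi_g(u,c)$, where
\begin{equation}\label{Phi}
-\Phi_g(u,c)=Qu+Ju\,\gamma(\Theta)+Au^{m-1}g(\Theta)+(A-1)cu^{m-1}+(m-1)(c-c_0)(u-u_0).
\end{equation}
Let $g_0(t)=g_0'(0)\,t$ be a linear function with $|g_0'(0)|\le\nu$. For $u$ near $u_0$ in $\BB_{16}$ we have $\|\Theta\|_{16}\le C\le1/(2\kappa)$, so $\gamma(\Theta)$ is defined by its power series. The contraction principle gives a solution $(u,c)$ of (\ref{main}) with $g=g_0$, such that $\|u-u_0\|_{16}+|c-c_0|\le C\nu$. We call it the initial solution. Its error
\begin{equation}\label{e0}
e_0=\min_{z\in\C}\ \sup_{\kappa/2<|\zeta|<2}|Nu/M-z|
\end{equation}
is $\OO(\nu)$ by the Cauchy estimates.

We now fix $\rho\le1/4$, depending only on $p$, such that $\|Tu^m\|_\rho\le1/4$ whenever $\|u-u_0\|_\rho\le1$, and we write $\BB=\BB_\rho$. For $h$ holomorphic in $\D_{1/2}$ we then have $\|h(\Theta)\|_\BB\le2\sup|h|$. Consequently, if $g$ and $g'$ are small in $\D_{1/2}$, then (\ref{main}) has a unique solution near $(u_0,c_0)$ in $\BB\times\C$. It is real when $g$ and the data are real.

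\begin{proposition}\label{inverse}
There is $\epsilon_1>0$ with the following property. Assume that $\kappa+\nu\le\epsilon_1$, that the data are real and satisfy (\ref{data}), and that $g_0$ is real. Then there is a real holomorphic function $g$ in $\D_{3/4}$, with $|g-g_0|\le Ce_0$, such that the solution of (\ref{main}) satisfies $\|u-u_0\|_\BB+|c-c_0|\le C\nu$ and $Nu/M$ is constant.
\end{proposition}

\section{Continuation along complex characteristics}\label{char}
On the domain attached to $\BB$ we only have $|\Theta|\le1/4$, so that $g$ is evaluated far from the boundary of its disk of definition. In this section we construct larger domains, in which $|\Theta|$ comes up to the radius of that disk, and we continue the solution of (\ref{model}) to them. The characteristics of $L$ are the curves $\zeta={\rm const}$ and $s^2\zeta={\rm const}$, and $\Theta$ is close to $\zeta q(s)$.

\subsection{The domains and the paths of integration}
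Set $\eta=\rho/16$ and $s_0=\sqrt\eta\le1/8$. Let $\Sigma$ be the closed square $|\Re s-s_*|\le r_0$, $|\Im s|\le r_0$, where $r_0\le1/8$ is so small that, in a neighborhood of $\Sigma$,
$$\tfrac12\le|q|\le\tfrac32,\qquad\Re(\log q)''<0,\qquad\Re(u_0'/u_0)<0.$$
For $1/2\le R\le1$, let $S_R$ be the triangle
$$S_R=\{s:\ \Re s>s_0/2,\ |\Im s|<\sigma R\,(1-\Re s)\}.$$
We fix $\sigma<r_0$ and $c_2\le1/5$, both positive and so small that, with $\xi=(1-s)/|1-s|$,
\begin{equation}\label{sigma}
\begin{gathered}
|q|\le1-2c_2\ \text{ on }S_1\setminus{\rm int}\,\Sigma,\qquad\Re\frac{\xi}{s}\ge\frac1{2|s|}\ \text{ on }S_1,\\
\Re\frac{\xi u_0'}{u_0}\le-c_2\ \text{ on }S_1\cap\Sigma.
\end{gathered}
\end{equation}
Let $E$ be a complex-valued function on $\overline\D_2\times\Sigma$, not necessarily holomorphic, such that
\begin{equation}\label{E}
\|E(\zeta,s)-\log q(s)\|_{C^2}\le\epsilon,
\end{equation}
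with $\epsilon$ small. Then $H=\Re E$ is uniformly concave in $\Re s$ and uniformly convex in $\Im s$. By the implicit function theorem, $H(\zeta,\cdot)$ has a critical point $\tau(\zeta)$, necessarily unique, with $\|\tau-s_*\|_{C^1}\le C\epsilon$. It is a saddle point, so that
\begin{equation}\label{minmax}
H(\zeta,\tau(\zeta))=\max_{\Re s}\,\min_{\Im s}H(\zeta,s).
\end{equation}
The map
$$\Psi(\zeta)=\zeta\,e^{E(\zeta,\tau(\zeta))}$$
differs from the identity by $\OO(\epsilon)$ in $C^1(\overline\D_2)$. Hence it maps $\DD_R:=\{|\Psi|<R\}$ diffeomorphically onto $\D_R$. We define
\begin{gather*}
\VV_R=\{(\zeta,s)\in\DD_R\times S_R:\ s\notin\Sigma\ \text{ or }\ |\zeta|e^{H(\zeta,s)}<R\},\\
\UU_R=\VV_R\cap\{|\zeta|>\eta\},\qquad\DD_R^*=\DD_R\cap\{|\zeta|>\kappa/2\}.
\end{gather*}
These sets are open, and $\VV_R$ contains $\D_{4\eta}\times S_R$.

\begin{lemma}\label{paths}
Let $(\zeta,s)\in\VV_R$.

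{\rm(i)} For $t$ in the segment $[s,1)$, the point $(\zeta s^2/t^2,t)$ belongs to $\VV_R$.

{\rm(ii)} The fiber of $\VV_R$ over $\zeta$ is connected and simply connected. It contains a path $\Gamma(\zeta,s)$ from $s_0$ to $s$, of length at most $2$, such that
\begin{equation}\label{laplace}
\int_{\Gamma(\zeta,s)\cap\Sigma}\big(|\zeta|e^{H(\zeta,t)}\big)^n|dt|\le\frac{CR^n}{\sqrt n},\qquad n\ge1.
\end{equation}
\end{lemma}
\begin{proof}
For (i) we may assume $\zeta\ne0$. Let $t$ move with unit speed, so with velocity $\xi$, and put $\zeta_t=\zeta s^2/t^2$. The derivative of $\log|\zeta_t|$ is $-2\,\Re(\xi/t)$, and that of $\log|\Psi(\zeta_t)|$ differs from it by $\OO(\epsilon/|t|)$. Both are negative by (\ref{sigma}), so $\zeta_t\in\DD_R$. While $t\in\Sigma$, the derivative of $\log|\zeta_t|+H(\zeta_t,t)$ is $m\,\Re(\xi u_0'/u_0)+\OO(\epsilon)<0$. Finally, if the segment enters $\Sigma$ from outside, then at the point of entry $|\zeta_t|e^H\le(1+C\epsilon)(1-2c_2)R<R$. This proves (i).

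For (ii), consider the polygonal line with vertices
$$s_0/2,\qquad s_0,\qquad s_*-r_0+i\,\Im\tau,\qquad s_*+r_0+i\,\Im\tau,\qquad1,$$
without its endpoints. It lies in $S_R$. On its part in $\Sigma$, concavity gives
$$|\zeta|e^{H(\zeta,t)}\le|\Psi(\zeta)|\,e^{-|t-\tau|^2/C},$$
so the line lies in the fiber. By the convexity of $H$ in $\Im s$, each vertical section of the fiber is an interval, which meets the line. The fiber therefore retracts onto the line. We let $\Gamma(\zeta,s)$ follow the line from $s_0$ to the point with real part $\Re s$, and then go vertically to $s$. The previous inequality gives (\ref{laplace}) for the first part. The vertical part either misses $\Sigma$ or is contained in it. In the latter case, $\log|\zeta|+H$ is uniformly convex on it and less than $\log R$ at both ends. Hence $|\zeta|e^H\le Re^{-d^2/C}$, where $d$ is the distance to the nearer end, and (\ref{laplace}) follows.
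\end{proof}

\subsection{The linear problem}
The elements of $\BB$ are holomorphic for $\kappa/2<|\zeta|<4\eta$, $|s|<2$. Let $\XX_R$ be the set of $w\in\BB$ whose restriction to $\{\eta<|\zeta|<4\eta\}\times S_R$ extends to a bounded holomorphic function in the connected set $\UU_R$. With the norm $\max(\|w\|_\BB,\sup_{\UU_R}|w|)$, it is a Banach algebra, which contains $\BB_{16}$ with an embedding of norm $1$. We put
$$[w]=\sup_{(\zeta,s)\in\UU_R}\int_{\Gamma(\zeta,s)}|w(\zeta,t)|\,|dt|\ \le\ 2\|w\|_{\XX_R}.$$

\begin{proposition}\label{continuation}
If $\Phi\in\XX_R$, then the solution $w$ of (\ref{model}) belongs to $\XX_R$, the function $Nw$ extends holomorphically to $\DD_R^*$, and
$$\|w\|_{\XX_R}+|\dot c|+\sup_{\DD_R^*}|Nw|\le C\big(\|\Phi\|_\BB+[\Phi]\big).$$
\end{proposition}
\begin{proof}
We may assume $\|\Phi\|_\BB+[\Phi]=1$, so that $\|w\|_\BB+|\dot c|\le C$. Put
$$X=\alpha\partial_\alpha=s\partial_s-2\zeta\partial_\zeta,\qquad U=(s-\alpha^2)^\lambda w,\qquad Y=(X-\lambda)U.$$
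The power is well defined for $|\zeta|>\eta/2$ and $\Re s>s_0/2$, since $\alpha^2=\kappa/\zeta=\OO(\kappa)$ there. We have $\partial_\beta\partial_\alpha=\partial_sX$ and $U=\alpha^\lambda(\beta-\alpha)^\lambda w$. Thus (\ref{normal}) gives
\begin{equation}\label{system}
\partial_sY+\Big(\frac{c_1}4+V\Big)U=\Phi_1,\qquad U(\zeta,1)=0,
\end{equation}
where
$$V=\frac{\lambda(\lambda-1)\alpha^2}{(s-\alpha^2)^2}=\OO(\kappa),\qquad\Phi_1=\frac14(s-\alpha^2)^\lambda\big(\Phi-\dot c\,u_0^{m-1}\big).$$

For a function $z$, holomorphic and bounded by $1$ in $\{\eta<|\zeta|<4\eta\}\times S_R$, let $z^\flat$ be the sum of the terms of degree less than $16$ in its Laurent series in $\zeta$, and let $z^\sharp=z-z^\flat$. Then $z^\flat$ is holomorphic and bounded by $C$ in $\{\eta<|\zeta|<2\}\times S_R$, while $z^\sharp$ is holomorphic and bounded by $C|\zeta|^{16}$ in $\D_{4\eta}\times S_R$. In particular, only $U^\sharp$ has to be continued. Let $\mathcal Y$ be the space of holomorphic functions in $\VV_R$ with finite norm $\sup|\zeta|^{-16}|z|$. The map $z\mapsto z^\sharp$ is bounded from $H^\infty(\UU_R)$ to $\mathcal Y$.

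By Lemma \ref{paths}, the integrations along the two families of characteristics,
$$\II z(\zeta,s)=\int_{\Gamma(\zeta,s)}z(\zeta,t)\,dt,\qquad
\JJ z(\zeta,s)=-\int_s^1\Big(\frac st\Big)^\lambda z\Big(\frac{\zeta s^2}{t^2},t\Big)\frac{dt}t,$$
act on $\mathcal Y$. The first integral does not depend on the path in the fiber, and $\|\II\|\le2$. By (\ref{sigma}), $|dt/t|\le2\,d\log|t|$ on $[s,1]$, so $\|\JJ\|\le2/(32+\lambda)\le1/16$.

The operation $\sharp$ commutes with $X$ and $\partial_s$. Hence (\ref{system}) implies that, in $\D_{4\eta}\times S_R$,
\begin{equation}\label{integral}
U^\sharp=\JJ Y^\sharp,\qquad Y^\sharp=Y_0-\II\Big(\frac{c_1}4U^\sharp+(VU^\sharp)^\sharp\Big),
\end{equation}
with
$$Y_0=Y^\sharp(\zeta,s_0)+\II\,\Phi_1^\sharp-\II(VU^\flat)^\sharp.$$
We claim that $\|Y_0\|_{\mathcal Y}\le C$. The function $Y(\zeta,s_0)$ is holomorphic and bounded by $C$ for $\eta<|\zeta|<2$, by Lemma \ref{algebra}(i), since $2s_0^2=\rho/8$. The third term is bounded by what precedes. For the second one, we use the bound on $\Phi_1^\sharp$ when $|\zeta|<4\eta$. Otherwise we write $\Phi_1^\sharp=\Phi_1-\Phi_1^\flat$ and use $[\Phi]\le1$. This proves the claim.

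Since $c_1<16$, the operator $z\mapsto\JJ\II(c_1z/4+(Vz)^\sharp)$ has norm at most $1/2+C\kappa$ on $\mathcal Y$. So (\ref{integral}) has a solution in $\mathcal Y^2$, of norm at most $C$. The same estimate holds with $\VV_R$ replaced by $\D_{4\eta}\times S_R$, so this solution coincides there with $(U^\sharp,Y^\sharp)$. This gives the continuation of $w$ and its bound.

Finally, $Y(\zeta,1)=(1-\alpha^2)^\lambda Nw$. The integrands in the formula for $Y^\sharp$ are bounded, so we may let $s\to1$ and obtain a holomorphic function of $\zeta\in\DD_R$, bounded by $C$. The term $Y^\flat(\zeta,1)$, and $Nw$ itself for $|\zeta|<4\eta$, are controlled by $\|w\|_\BB$.
\end{proof}

\section{Recovery of the vorticity function from the Neumann data}\label{newton}
Here we prove Proposition \ref{inverse}. The domain $\UU_R$ has to be adapted to the solution, and we record this in a definition.

\begin{definition}\label{def}
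A continued solution of radius $R\in[1/2,1]$ and size $\epsilon\ge\kappa+\nu$ is a quadruple $(g,u,c,E)$ such that

(a) $g$ is holomorphic with $|g|+|g'|\le\epsilon$ in $\D_R$, and $E$ satisfies (\ref{E});

(b) $(u,c)$ solves (\ref{main}), $u\in\XX_R$, and $\|u-u_0\|_{\XX_R}+|c-c_0|\le\epsilon$;

(c) $\Theta=\zeta e^E$ at the points of $\UU_R$ where $|\zeta|\ge1/4$ and $s\in\Sigma$.
\end{definition}

Sizes are always at most a small constant $\epsilon_0$, depending only on $p$. A continued solution of radius $R$ is also one of any radius in $[1/2,R]$. By (c), for $\zeta\in\DD_R$ with $|\zeta|>1/4$, the point $\tau(\zeta)$ is a simple zero of $\partial_s\Theta$, and $\Psi(\zeta)$ is the corresponding critical value of $\Theta$. So $\Psi$ is holomorphic there.

In $\UU_R$ we have $T=\zeta(s-\alpha^2)^2D^{2-\lambda m}$, hence $\Theta=\zeta q(s)+\OO(\epsilon)$. By (\ref{sigma}), it follows that $|\Theta|\le(1-c_2)R$ at the points not covered by (c). Together with (\ref{laplace}), this yields
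\begin{equation}\label{Theta}
|\Theta|<R\ \text{ in }\UU_R,\qquad\|\Theta^n\|_\BB+[\Theta^n]\le CR^n/\sqrt n,\qquad n\ge1.
\end{equation}

\subsection{The linearized problem}
By (\ref{Phi}) and (\ref{Theta}), the partial derivatives $\partial_u\Phi_g$, $\partial_c\Phi_g$ at a continued solution are $\OO(\epsilon)$ in $\XX_R$. For $h$ holomorphic and bounded in $\D_R$, the linearized problem
$$\PP(\dot u,\dot c)=\dot u\,\partial_u\Phi_g+\dot c\,\partial_c\Phi_g-Au^{m-1}h(\Theta),\qquad\dot u|_{s=1}=0,\quad\dot u(0)=0,$$
is therefore solved in $\XX_R\times\C$ by a Neumann series, and its solution is unique in $\BB\times\C$. We set $\LL h=N\dot u$. By Proposition \ref{continuation},
$$\sup_{\DD_R^*}|\LL h|\le C\big(\|h(\Theta)\|_\BB+[h(\Theta)]\big).$$
Let $\LL_n$ be the image of $h(t)=t^n$. Applying (\ref{Theta}) with all radii in $[1/2,R]$, we get
\begin{equation}\label{sharp}
|\LL_n(\zeta)|\le\frac C{\sqrt n}\max\big(|\Psi(\zeta)|,\tfrac12\big)^n,\qquad\zeta\in\DD_R^*.
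\end{equation}
Thus the holomorphic functions
$$\Lambda_n=\sqrt n\,\LL_n/\Psi^n$$
are bounded in $\DD_R\cap\{|\zeta|>3/5\}$, uniformly in $n$. This bound also holds for complex data, which will allow us to deduce from the Schwarz lemma that the $\Lambda_n$ are almost constant.

\begin{lemma}\label{start}
There are numbers $\ell_n$, depending only on $p$, with $1/C\le|\ell_n|\le C$, such that the following holds. Define the defect of a continued solution as
$$\omega=\sup_{n\ge1}\ \sup_{\DD_R\cap\{|\zeta|\ge2/3\}}\big(|\Lambda_n-\ell_n|+|\Lambda_n'|\big).$$
Then the initial solution gives a continued solution of radius $15/16$, whose size and defect are $\OO(\kappa+\nu)$.
\end{lemma}
\begin{proof}
The initial solution is holomorphic for $\kappa/2<|\zeta|<4$, $|s|<2$. We take
$$E=\log q+\chi(\zeta)\log\frac{\Theta}{\zeta q},$$
where $\chi$ is smooth, vanishes for $|\zeta|<1/16$ and equals $1$ for $|\zeta|>1/8$. This gives a continued solution of radius $1$ and size $\OO(\kappa+\nu)$.

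Assume first that $\phi(\alpha)=\alpha$ and $\gamma=g_0=0$, so that $u=u_0$. Then $\Psi=\zeta q_*(\alpha^2)$, where $q_*(z)$ is the critical value of $(s-z)^2u_0(s)^m$ near $s_*$. The function $q_*$ is holomorphic near $0$, with $q_*(0)=1$. For $h=t^n$, the linearized equation is
$$\PP(\dot u,\dot c)=-\kappa^n(\alpha-\beta)^{2n}u_0^{mn+m-1},$$
and it involves only the $Z_l$ with $l\le n$. Hence $\LL_n=\zeta^n\Pi_n(\alpha^2)$, where $\Pi_n$ is a polynomial that does not depend on $\kappa$. So $\Lambda_n=\sqrt n\,\Pi_n/q_*^n$ is a holomorphic function of $\alpha^2$ in a fixed disk, independent of $\kappa$. We apply (\ref{sharp}) on $|\zeta|=3/4$ with one fixed small value $\kappa_0$ of $\kappa$. By the maximum principle, $|\Lambda_n|\le C$ for $|\alpha^2|\le4\kappa_0/3$. With $\ell_n=\sqrt n\,\Pi_n(0)$, the Schwarz lemma gives $\Lambda_n=\ell_n+\OO(\kappa)$ for $|\zeta|>3/5$ and $\kappa\le\kappa_0/4$.

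To bound $|\ell_n|$ from below, let $Z$ be the multiple of $Z_n$ in which $\beta^{2n}$ has coefficient $1$. The component of $\dot u$ of index $l=n$ is $\kappa^nw(s)Z$, where
$$4\big(s^{2n+\lambda+1}w'\big)'=-s^{2n+\lambda}\big(u_0^{mn+m-1}+c_1w\big),\qquad w(1)=0,$$
and $\Pi_n(0)=w'(1)$. This is a radial Dirichlet problem in the unit ball of $\R^{4n+4+p}$, whose first eigenvalue exceeds $c_1$. So $w\ge0$ on $[0,1]$, and
$$-w'(1)\ge\frac14\int_0^1q(s)^n s^\lambda u_0(s)^{m-1}ds\ge\frac1{C\sqrt n}.$$

In the general case, we multiply $\phi(\alpha)-\alpha$, $\gamma$ and $g_0$ by a complex number $\mu$, $|\mu|\le1/(C\nu)$. The resulting continued solutions have size at most $\epsilon_0$. For $3/5<|\zeta|<31/32$, the functions $\Lambda_n$ are holomorphic in $(\mu,\zeta)$ and uniformly bounded. By the Schwarz lemma in $\mu$, they equal $\ell_n+\OO(\kappa+\nu)$ at $\mu=1$. The Cauchy estimates give the bound on $\Lambda_n'$.
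\end{proof}

\begin{lemma}\label{inversion}
There is $\omega_0>0$ with the following property. Consider a continued solution with $\omega+\nu\le\omega_0$, and let $\delta>0$ satisfy $R-2\delta\ge3/4$. Let $e$ be symmetric, holomorphic and bounded in $\DD_R^*$. Then there is a holomorphic function $h$ in $\D_{R-2\delta}$ such that $\LL h/M-e$ is constant and
$$\sup|h|\le C\delta^{-2}\sup|e|.$$
\end{lemma}
\begin{proof}
Let $R'=R-\delta$, and parametrize $\partial\DD_{R'}$ by $\Psi=R'e^{it}$. On this curve, $\Lambda_n/M-\ell_n$ is $\OO(\omega+\nu)$ in $C^1$, hence in the algebra of absolutely convergent Fourier series, uniformly in $n$. Consider the operator on $\ell^1$ that maps $(x_n)_{n\ge1}$ to the Fourier coefficients of positive index of
$$\sum_{n\ge1}x_ne^{int}\Lambda_n/M.$$
It differs from ${\rm diag}(\ell_n)$ by $\OO(\omega+\nu)$ in norm. So it has an inverse of norm at most $C$ if $\omega_0$ is small. The function $e\circ\Psi^{-1}$ is holomorphic for $1/2<|\Psi|<R$, so the Fourier coefficients of $e$ of positive index have $\ell^1$ norm at most $\delta^{-1}\sup|e|$. Let $(x_n)$ be their preimage, and put
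$$h(z)=\sum_{n\ge1}x_n\sqrt n\,\Big(\frac z{R'}\Big)^n,\qquad e_*=\frac1M\sum_{n\ge1}\frac{x_n\sqrt n}{R'^n}\,\LL_n-e.$$
The bound on $h$ follows from $\sqrt n\,(1-\delta)^n\le\delta^{-1/2}$. By (\ref{sharp}), the second series converges uniformly in $\overline\DD_{R'}\cap\{|\zeta|>\kappa/2\}$. We have $e_*=\LL h/M-e$ in $\DD^*_{R-2\delta}$, and $e_*$ is symmetric.

On $\partial\DD_{R'}$, the function $e_*$ has an absolutely convergent Fourier series with no term of positive index. Hence $e_*\circ\Psi^{-1}$ extends holomorphically to the exterior of $\D_{R'}$, including infinity, and by Morera's theorem it is holomorphic across the circle. Consider the maximum of the modulus of $e_*$ in $\overline\DD_{R'}\cap\{|\zeta|\ge\kappa\}$ and of this extension. It is attained at a point where it is a local maximum of the modulus of a holomorphic function. Indeed, for a point of $|\zeta|=\kappa$, this follows from the symmetry. Therefore $e_*$ is constant.
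\end{proof}

\subsection{The iteration}
The next lemma shows that a small change of $g$ costs only a small loss of radius.

\begin{lemma}\label{step}
There is $c_3>0$ with the following property. Let $(g,u,c,E)$ be a continued solution of radius $R$, size $\epsilon\le\epsilon_0/2$ and defect $\omega$. Let $0<\delta\le2^{-7}$, $R-6\delta\ge3/4$, and let $h$ be holomorphic in $\D_R$ with $\|h\|:=\sup|h|\le c_3\delta^2$. Then there is a continued solution $(g+h,\tilde u,\tilde c,\tilde E)$ of radius $R-6\delta$, of size at most $\epsilon+C\delta^{-2}\|h\|$ and of defect at most $\omega+C\delta^{-3}\|h\|$. Moreover $\|\tilde u-u\|_\BB+|\tilde c-c|\le C\|h\|$, $\tilde\DD_{R-6\delta}\subset\DD_R$, and
\begin{equation}\label{quadratic}
|N\tilde u-Nu-\LL h|\le C\delta^{-2}\|h\|^2\qquad\text{in }\tilde\DD^*_{R-6\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Tildes refer to the objects built from $\tilde E$. We first carry out the construction under the weaker assumption $\|h\|\le2c_3\delta^2$.

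We seek $\tilde u=u+w$, $\tilde c=c+\dot c$, with $(w,\dot c)$ in a ball of radius $C\|h\|$ of $\XX_{R-\delta}\times\C$. By (\ref{Theta}) at radius $R-\delta$, we have $|T(u+w)^m|\le R-\delta/2$ in $\UU_{R-\delta}$ if $c_3$ is small. We have to solve (\ref{model}) with the right-hand side
$$\Phi_{g+h}(u+w,c+\dot c)-\Phi_g(u,c).$$
This is $\OO(\|h\|)$ at the center of the ball, and it has Lipschitz constant $\OO(\epsilon+\|h\|/\delta)$. Proposition \ref{continuation} and the contraction principle give a solution, with
\begin{equation}\label{w}
\|w\|_{\XX_{R-\delta}}+|\dot c|+\sup_{\DD^*_{R-\delta}}|Nw|\le C\|h\|.
\end{equation}

Let $\mathcal K=\UU_{R-2\delta}\cap\{|\zeta|\ge1/4,\ s\in\Sigma\}$. The functions $|\Psi|$ and $|\zeta|e^H$ have Lipschitz constants at most $C$, and $\Sigma$ stays away from the vertex $1$ of the triangles. So the neighborhood of $\mathcal K$ of some radius $\delta/C$ is contained in $\UU_{R-\delta}$, and $|u|\ge1/C$ there. Choose a smooth function $\chi$, equal to $1$ on $\mathcal K$ and supported in the neighborhood of half that radius, whose derivatives of order $i\le2$ are $\OO(\delta^{-i})$. We set
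$$\tilde E=E+m\chi\log(1+w/u).$$
By (\ref{w}) and the Cauchy estimates,
$$\sup|\tilde E-E|\le C\|h\|,\qquad\|\tilde E-E\|_{C^2}\le C\delta^{-2}\|h\|.$$
In view of (\ref{minmax}), $|\tilde\Psi|$ and $|\Psi|$ differ by $\OO(\|h\|)$. For $c_3$ small, it follows that
\begin{equation}\label{incl}
\tilde\UU_{R-3\delta}\subset\UU_{R-2\delta},\qquad\DD_{R-4\delta}\subset\tilde\DD_{R-3\delta},\qquad\tilde\DD_{R-6\delta}\subset\DD_{R-5\delta}.
\end{equation}
By the first inclusion, $(g+h,\tilde u,\tilde c,\tilde E)$ is a continued solution of radius $R-3\delta$ and of size at most $\epsilon+C\delta^{-2}\|h\|\le\epsilon_0$.

Now let $0<\|h\|\le c_3\delta^2$. We apply this construction to $\mu h$, with the same $\chi$, for complex $\mu$ with $|\mu|<\mu_0:=2c_3\delta^2/\|h\|$. Note that $\mu_0\ge2$. The solution is holomorphic in $\mu$ with values in the fixed space $\XX_{R-\delta}\times\C$, and so are the solutions of its linearized problem. The function $Nw$ is $\OO(\delta^2)$, vanishes at $\mu=0$, and has derivative $\LL h$ there. Its Taylor remainder at $\mu=1$ is thus $\OO(\delta^2\mu_0^{-2})$, which is (\ref{quadratic}).

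For $\zeta\in\DD_{R-4\delta}$ with $|\zeta|>3/5$, the nondegenerate critical value $\tilde\Psi(\zeta)$ is holomorphic in $\mu$. Hence so is $\tilde\Lambda_n(\zeta)$, which is bounded by $C$ by (\ref{sharp}) and (\ref{incl}). The Schwarz lemma gives $|\tilde\Lambda_n-\Lambda_n|\le C\delta^{-2}\|h\|$ at $\mu=1$, uniformly in $n$. The Cauchy estimates and the last inclusion in (\ref{incl}) give the bound on the defect.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Let
$$\delta_i=2^{-i-7},\qquad R_0=\tfrac{15}{16},\qquad R_{i+1}=R_i-8\delta_i,$$
so that $R_i\ge13/16$. We construct continued solutions $(g_i,u^{(i)},c^{(i)},E_i)$ of radius $R_i$, with $g_i$ real, such that $Nu^{(i)}/M$ differs from a constant by at most $2^{-7i}e_0$ in the corresponding domain $\DD^*_{R_i}$. For $i=0$ we use Lemma \ref{start}.

Given the $i$-th solution, Lemma \ref{inversion} provides $h_i$ in $\D_{R_i-2\delta_i}$ such that
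$$(Nu^{(i)}+\LL h_i)/M\ \text{ is constant},\qquad\|h_i\|\le C\delta_i^{-2}2^{-7i}e_0.$$
We may replace the Taylor coefficients of $h_i$ with their real parts. Indeed, $Nu^{(i)}$, $M$ and the $\LL_n$ are real on $|\zeta|=\kappa$, so the first property persists on this circle, and hence everywhere. We then apply Lemma \ref{step}, at radius $R_i-2\delta_i$, to obtain the next solution with $g_{i+1}=g_i+h_i$. By (\ref{quadratic}), the new error is at most
$$C\delta_i^{-6}2^{-14i}e_0^2\le2^{-7(i+1)}e_0,$$
if $e_0$ is small.

It remains to check the hypotheses of the two lemmas. We have $\sum_i\delta_i^{-3}\|h_i\|\le Ce_0\le C\nu$. So $\|h_i\|\le c_3\delta_i^2$, and all sizes and defects remain $\OO(\kappa+\nu)$. The induction therefore goes on if $\epsilon_1$ is small. The $g_i$ converge uniformly in $\D_{3/4}$ and the $(u^{(i)},c^{(i)})$ converge in $\BB\times\C$. The limits are within $Ce_0$ of the initial terms and have the required properties.
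\end{proof}

\section{Matching with the exterior flow}\label{match}
We fix $\kappa=\epsilon_1/2$, and constants may now depend on $\kappa$ and $b$. Let $v_e$ be the solution of
$$Lv_e=0\ \text{ outside }\overline\Omega,\qquad v_e=0\ \text{ on }\partial\Omega,\qquad v_e(\infty)=-1.$$
Thus $1+v_e$ is the capacitary potential of the body of revolution generated by $\Omega$ in $\R^{4+p}$. On the unit circle we set
\begin{equation}\label{M}
M=-\frac1{2\lambda}\,D^\lambda\,|\phi'|\,(\partial_nv_e)\circ\phi,
\end{equation}
where $\partial_n$ is the derivative along the outer normal of $\Omega$. For the unit disk, $v_e=r^{-2\lambda}-1$ and $M=1$.

\subsection{Case of a general domain}
\begin{proof}[Proof of Theorems \ref{thm-3d} and \ref{thm-2d}]
By Lemma \ref{exterior} below, if $b$ is large and $\nu_0$ is small, then $\phi$ and $M$ satisfy (\ref{data}) with $\nu=C\nu_0$. So does $\gamma(t)=k(-t/4\kappa)$, provided that $b\ge1/\kappa^2$. We apply Proposition \ref{inverse} with $g_0=0$. It gives
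$$Nu=-\lambda W_1M,\qquad W_1=-u_0'(1)/\lambda+\OO(\nu_0)>0.$$
Define $v=(D^{-\lambda}u)\circ\phi^{-1}$ in $\overline\Omega$ and $v=W_1v_e$ outside. Both functions vanish on $\partial\Omega$, and their normal derivatives agree by (\ref{M}). So $v\in C^1(\R^2)$, and $v$ solves (\ref{eq-v}) with $f(t)=c+g(-4\kappa t)$. This gives (\ref{vortex})--(\ref{cond}) with $W=(1+p)W_1$.

The function $u$ vanishes on the unit circle and is $C^1$-close to $u_0$ in the closed disk. Hence $v>0$ in $\Omega$. Outside, $v<0$ by the maximum principle. Finally, $|\Theta|\le1/4$ in the closed disk, while $g=\OO(\nu_0)$ in $\D_{3/4}$. So $f$ is real-analytic and $C^1$-close to $c_0>0$ on the range of $y^2v^m$ in $\overline\Omega$, and $F(t)=t^{m-1}f(t^m)$ has the stated properties.
\end{proof}

\begin{lemma}\label{exterior}
If $b$ is large enough and $\nu_0$ is small enough, then for every $\Omega$ of class $(b,\nu_0)$, the conformal map $\phi$ with $\phi(0)=0$, $\phi'(0)>0$, and the function $M$ satisfy (\ref{data}) with $\nu=C\nu_0$. They are real, $\phi$ is odd and $M$ is symmetric. They extend to holomorphic functions of $a$, with the same bounds, when $a$ is allowed to be complex.
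\end{lemma}
\begin{proof}
We use Theodorsen's equation. Consider the algebra of $\pi$-periodic functions with norm $\sum|\hat\xi_n|e^{(b-2)|n|}$. Since $|\hat a_n|\le\nu_0e^{-b|n|}$, the functions $a(t+\xi(t))$ and $a'(t+\xi(t))$ have norm $\OO(\nu_0)$ when $\|\xi\|\le1$. By contraction, there is a unique small $\xi$ that equals the conjugate function of $a(t+\xi(t))$. It is odd and $\OO(\nu_0)$. Then $a(t+\xi)+i\xi$ is the value at $\alpha=e^{it}$ of an even function $\varphi$, holomorphic and $\OO(\nu_0)$ for $|\alpha|<e^{b-2}$. The map $\phi=\alpha e^{\varphi}$ satisfies $\phi'=1+\OO(\nu_0)$ for $|\alpha|<e^{b-3}$. For real $a$, it has real coefficients and sends $e^{it}$ to the point of $\partial\Omega$ with argument $t+\xi(t)$. This proves the assertions on $\phi$.

Replacing $a$ with $-a$, we get in the same way $\xi_*$, $\phi_*$, $D_*$, $Q_*$ for the domain $\Omega_*=\{r<e^{-a}\}$, which is the image of the exterior of $\Omega$ under inversion. By the Kelvin transform, $1+v_e(1/\bar z)=|z|^{2\lambda}w(z)$, where $Lw=0$ in $\Omega_*$ and $w=|z|^{-2\lambda}$ on $\partial\Omega_*$. By (\ref{conf}), $u_*=D_*^\lambda\,(w\circ\phi_*)$ solves $Lu_*+Q_*u_*=0$, and on $s=1$ it equals
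$$B=D_*^\lambda\,e^{-\lambda(\varphi_*(\alpha)+\varphi_*(\beta))}.$$
The functions $B-1$, $LB$ and $Q_*$ are $\OO(\nu_0)$ in $\BB_{16}$, by Lemma \ref{algebra}(ii). The equation $u_*=B+G(LB+Q_*u_*)$ then shows that $u_*=1+\OO(\nu_0)$ in $\BB_{16}$. Now
$$v_e\big(1/\overline{\phi_*}\big)=s^\lambda u_*/B-1.$$
So the radial derivative of this function at $e^{it_*}$ is $2\lambda+\OO(\nu_0)$, as a holomorphic function of $\zeta_*=\kappa e^{-2it_*}$ in $\kappa/4<|\zeta_*|<4$.

The two parameters of a point of $\partial\Omega$ are related by $t_*+\xi_*(t_*)=t+\xi(t)$. Hence $t_*-t$ is odd, $\pi$-periodic, holomorphic and $\OO(\nu_0)$ for $|\Im t|<b-3$. Since the product of a normal derivative by the length element is conformally invariant,
$$|\phi'|\,(\partial_nv_e)\circ\phi=-\big(2\lambda+\OO(\nu_0)\big)\frac{dt_*}{dt}.$$
This function is even and $\pi$-periodic in $t$, which gives the assertions on $M$ for $b$ large. All the above equations are solved by contractions that depend holomorphically on $a$, whence the last assertion.
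\end{proof}

\subsection{Case of an ellipse}
\begin{proof}[Proof of Theorem \ref{thm-ell}]
The domain $\Omega_\varepsilon$ corresponds to $a(\theta)=-\frac12\log(1-\varepsilon\cos2\theta)$, which is $\OO(\varepsilon)$ in any fixed strip. This proves the first assertion.

Let $p=1$ and $K=0$. We repeat the proof of Theorem \ref{thm-3d}, now with the linear function $g_0$ defined by
$$g_0(-4\kappa t)=10\,\mu\varepsilon t,$$
where the real number $\mu$ is to be chosen. Recall that $c_0=10\,u_0(0)$. Let $P=1-(1-\varepsilon)x^2-(1+\varepsilon)y^2$, so that $LP$ is constant. Up to a constant factor, the function $v$ that corresponds to the initial solution is $P+\mu\varepsilon w+\OO(\varepsilon^2)$, where
$$-Lw=10\,y^2(1-r^2),\qquad w=0\ \text{ for }r=1.$$
We write $y^2=\frac45r^2-\frac15Z$, where $Z=4x^2-y^2$ satisfies $LZ=0$. By Green's formula in $\R^5$, we have on $r=1$
$$-\partial_rw={\rm const}-2Z\int_0^1r^8(1-r^2)\,dr={\rm const}-\frac{10}{99}\cos2\theta.$$
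The equilibrium density of an ellipsoid is proportional to $1/|\nabla P|$, and $|\nabla P|^2=4(1-\varepsilon\cos2\theta)+\OO(\varepsilon^2)$ on $\partial\Omega_\varepsilon$. Hence, on the unit circle, $Nu/M$ is proportional to
$$|\nabla v|\,|\nabla P|={\rm const}\cdot\Big(1-\varepsilon\Big(1+\frac{5\mu}{99}\Big)\cos2\theta+\OO(\varepsilon^2)\Big).$$
We take $\mu=-99/5$. By Lemma \ref{exterior}, $Nu/M$ is a bounded holomorphic function of $(\varepsilon,\zeta)$ for $\varepsilon$ near $0$ and $\kappa/2<|\zeta|<2$. Its first two Taylor coefficients in $\varepsilon$ are constant on $|\zeta|=\kappa$, hence in the whole annulus. So the error (\ref{e0}) is $\OO(\varepsilon^2)$, and Proposition \ref{inverse} gives $g=g_0+\OO(\varepsilon^2)$ in $\D_{3/4}$. Since $c=10\,u_0(0)+\OO(\varepsilon)$ and $\max\psi=u_0(0)/4+\OO(\varepsilon)$, we obtain (\ref{expansion}).
\end{proof}

\end{document}
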